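\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title{Knots of Large Width from Linked Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Freedman and Hillman that smooth $n$-knots in $\R^{n+2}$ have unbounded width for every $n\geq 1$. The examples come from a classical link by alternately tying in a trefoil and spinning, and their width is at least the linking number of that link.
\end{abstract}

\maketitle

\section{Introduction and statements of Theorems}

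\begin{defin}[\cite{FH}]
An \emph{$n$-knot} is a smooth submanifold $K$ of $\R^{n+2}$ or $S^{n+2}$ diffeomorphic to $S^n$. The \emph{width} of $K\subset\R^{n+2}$ is
\[
w(K)=\min_{\pi}\,\max_{p}\,|K\cap\pi^{-1}(p)|.
\]
Here $\pi$ is a diffeomorphism of $\R^{n+2}=\R^2\times\R^n$ followed by the projection to $\R^n$, and $p$ is a regular value of $\pi|_K$. No genericity is required of $\pi$.
\end{defin}

Freedman and Hillman \cite{FH} showed that $w$ is unbounded in every dimension. They estimate the width of a satellite by a homological width of its companion. They prove that this is positive when a cover of the companion's complement has a nonzero product of $n+1$ classes of degree one, using analytic triangulation, a list of singularities, and a Lusternik--Schnirelmann argument. Their companions are iterated twist-spins of a Cappell--Shaneson knot, and depend on Gompf's identification of a homotopy $4$-sphere with $S^4$ and on Zeeman's fibration theorem. Freedman \cite[\S2]{F} later replaced the singularity theory by compactness in a related problem about tori in $\R^4$.

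For a classical satellite knot, a lower bound for width can be read from the companion torus. We do the same in every dimension, using the following notion. A loop in a space is \emph{essential} if it is not null homotopic in that space.

\begin{defin}
Let $K$ be an $n$-knot and $T$ a smoothly embedded torus, of any positive dimension, disjoint from $K$. A \emph{test disk} is a continuous map $f$ from $D^2$ to the ambient space, smooth and transverse to $K$ near $f^{-1}(K)$, such that $f|_{\de D^2}$ is an essential loop in $T$. We say that $T$ is \emph{$d$-linked} with $K$ if $|f^{-1}(K)|\geq d$ for every test disk $f$.
\end{defin}

\begin{note}\label{collar}
The interior of a test disk may meet $T$. Also, the bound $|f^{-1}(K)|\geq d$ still holds if $f|_{\de D^2}$ is an essential loop in a tubular neighborhood of $T$ that misses $K$: attach to $f$ the annulus which pushes this loop radially to $T$.
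\end{note}

\begin{thm}\label{bound}
If an $(n+1)$-torus is $d$-linked with an $n$-knot $K\subset\R^{n+2}$, then $w(K)\geq d$.
\end{thm}

\begin{thm}\label{exist}
For all $n,d\geq1$ there are an $n$-knot $K\subset\R^{n+2}$ and an $(n+1)$-torus $d$-linked with $K$.
\end{thm}

Together these give the main theorem of \cite{FH}.

\begin{thm}\label{main}
For all $n,d\geq1$ there is a smooth $n$-knot $K\subset\R^{n+2}$ with $w(K)\geq d$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{bound} to the knot and torus of Theorem \ref{exist}.
\end{proof}

Beyond basic algebraic and differential topology, the only input is that the boundary of the trefoil exterior is $\pi_1$-injective.

\begin{note}
The proof of Theorem \ref{bound} adapts the Lusternik--Schnirelmann argument of \cite{FH}, with compactness used as in \cite{F}, but applies it to the torus itself. For $n=1$ the theorem is related to Ozawa's inequality between waist and trunk \cite{O}. The two operations used for Theorem \ref{exist} are also known. One is Artin's spinning \cite{A}. The other is Schubert's satellite construction \cite{S} crossed with a torus; for $n=2$ it is Fintushel--Stern knot surgery \cite{FS} along an unknotted torus, as in \cite{JP}. We analyze it by a classical innermost circle argument, versions of which occur in \cite{FH,F}. The contribution here is to alternate the two operations and to observe that both preserve the number $d$.
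\end{note}

\section{Proof of Theorem \ref{bound}}

The hypothesis is invariant under diffeomorphisms of $\R^{n+2}$, so it suffices to treat the standard projection $\pi:\R^2\times\R^n\to\R^n$. Let $T$ be the given $(n+1)$-torus and $W$ an open tubular neighborhood of $T$ that misses $K$. For $S\subset\R^2\times\R^n$ write $S_p=\{x\in\R^2:(x,p)\in S\}$. Homology and cohomology have integer coefficients.

\begin{lemma}\label{slice}
For some $p$ there is a simple closed polygon $\gamma\subset W_p$ such that $\gamma\times\{p\}$ is essential in $W$.
\end{lemma}

\begin{proof}
Suppose not. Each $W_p$ is open in the plane, so every class in $H_1(W_p)$ is carried by a finite polygonal graph and is a sum of simple closed polygons. Hence $H_1(W_p\times\{p\})\to H_1(W)$ is zero for every $p$.

Choose an open set $O_p\supset T_p$ with compact closure in $W_p$. Since $T$ and $\overline{O}_p$ are compact, a small enough open ball $B_p$ about $p$ satisfies
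\[
T\cap\pi^{-1}(B_p)\ \subset\ O_p\times B_p\ \subset\ W.
\]
The middle set deformation retracts to $O_p\times\{p\}$, and $T\hookrightarrow W$ is a homotopy equivalence. Therefore
\[
H_1\bigl(T\cap\pi^{-1}(B_p)\bigr)\longrightarrow H_1(T)\quad\text{is zero for every }p. \tag{$\ast$}
\]

By the Lebesgue number lemma there is an $\epsilon>0$ such that the part of $\pi(T)$ in any cube of side $\epsilon$ lies in some $B_p$. For $0\leq i\leq n$ let $G_i\subset\R^n$ be the set of points with no coordinate in $\epsilon\bigl(\Z+\frac{i}{n+1}\bigr)$. It is a disjoint union of open cubes of side $\epsilon$. These $n+1$ sets cover $\R^n$, because each of the $n$ coordinates of a point rules out at most one $i$. So the open sets $Z_i=T\cap\pi^{-1}(G_i)$ cover $T$, and by $(\ast)$ each map $H_1(Z_i)\to H_1(T)$ is zero.

Let $\alpha_0,\dots,\alpha_n$ be a basis of $H^1(T)$. Then $\alpha_i$ vanishes on $Z_i$, so it lifts to $H^1(T,Z_i)$. The product $\alpha_0\cup\dots\cup\alpha_n$ thus lifts to $H^{n+1}(T,\bigcup_iZ_i)=0$. But this product generates $H^{n+1}(T)\cong\Z$, a contradiction.
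\end{proof}

Take $p$ and $\gamma$ from Lemma \ref{slice}, and round the corners of $\gamma$. For all $q$ near $p$, the loop $\gamma\times\{q\}$ lies in $W$ and is essential there. By Sard's theorem we may choose such a $q$ to be a regular value of $\pi|_K$. The plane $\pi^{-1}(q)$ is then transverse to $K$. By Note \ref{collar}, the disk bounded by $\gamma\times\{q\}$ in this plane contains at least $d$ points of $K$. \qed

\section{Examples}

We now prove Theorem \ref{exist}. Let $U\subset\R^2\subset\R^3$ be the unit circle. Let $V$ be a closed tubular neighborhood of a trefoil in $S^3=\R^3\cup\{\infty\}$ that passes through $\infty$, and let $E=S^3\setminus\Int V\subset\R^3$ be its exterior.

\begin{lemma}\label{trefoil}
\leavevmode
\begin{enumerate}
\item[(i)] The map $\pi_1(\de E)\to\pi_1(E)$ is injective.
\item[(ii)] For a closed tubular neighborhood $N$ of $U$, there is a diffeomorphism $h:\R^3\setminus\Int N\to\R^3\setminus\Int E$ equal to the identity outside a compact set.
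\item[(iii)] There is a smooth embedding $e:S^1\times\R^3\to\R^3\times\R$ with $e(S^1\times U)=\de E\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This holds for the exterior of every nontrivial classical knot \cite[\S4B]{R}.

(ii) Both $S^3\setminus\Int N$ and $V$ are solid tori with $\infty$ in the interior. Choose an orientation-preserving diffeomorphism between them. Any two orientation-preserving embeddings of $D^3$ in $\Int V$ are ambient isotopic \cite[\S8.3]{H}, so we can make it the identity near $\infty$.

(iii) An open solid torus slightly larger than $V$ is a copy of $S^1\times\R^2$ in which $\de E=\de V$ is $S^1\times U$. Thicken it in the direction normal to $S^3\subset S^4=\R^4\cup\{\infty\}$. This gives an embedding $S^1\times\R^3\to S^4$ which omits some point. Since $S^4\setminus\de E$ is connected, a diffeomorphism of $S^4$ fixing $\de E$ moves that point to $\infty$.
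\end{proof}

Write $\T^m=(S^1)^m$, so that $\T^0$ is a point. A \emph{tube} for an $n$-knot in $S^{n+2}$ is an open subset of $S^{n+2}$, smoothly identified with $\T^{n-1}\times\R^3$, whose closure omits at least one point of the knot. The knot may pass through the tube. Fix $d\geq1$ and consider two statements.
\begin{enumerate}
\item[$(\mathrm A_n)$] Some $n$-knot $P$ has a tube in which the $n$-torus $\T^{n-1}\times U$ is $d$-linked with $P$.
\item[$(\mathrm B_n)$] Some $n$-knot $K$ has a tube in which the $(n+1)$-torus $\T^{n-1}\times\de E$ is $d$-linked with $K$.
\end{enumerate}
In both, test disks may go anywhere in $S^{n+2}$.

To see $(\mathrm A_1)$, identify $\R^3$ with an open hemisphere of $S^3$. Let $P$ be any knot that has linking number $d$ with $U$ and leaves the closed hemisphere. The linking number of $P$ with an essential loop in $U$ is a nonzero multiple of $d$, so every test disk meets $P$ at least $d$ times.

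\begin{lemma}[Tying in a trefoil]\label{tie}
$(\mathrm A_n)$ implies $(\mathrm B_n)$.
\end{lemma}

\begin{proof}
Take $P$ and its tube from $(\mathrm A_n)$. Choose $N$ so thin that $\T^{n-1}\times N$ misses $P$, and put $C=S^{n+2}\setminus(\T^{n-1}\times\Int N)$. Extending $\id\times h$ by the identity outside the tube gives a diffeomorphism
\[
H:C\longrightarrow S^{n+2}\setminus(\T^{n-1}\times\Int E).
\]
Let $K=H(P)$. The tube for $P$ is also a tube for $K$. The torus $T=\T^{n-1}\times\de E$ misses $K$ and divides $S^{n+2}$ into the two sides $\T^{n-1}\times E$ and $H(C)$.

Let $f$ be a test disk for $T$ and $K$. After adjusting $f$ near $T$, away from $K$, we may assume by general position that $f^{-1}(T)$ consists of finitely many disjoint circles, one of which is $\de D^2$. Among the circles mapped to essential loops in $T$, choose an innermost one, and let $\Delta\subset D^2$ be the disk it bounds. The circles in $\Int\Delta$ are mapped to null homotopic loops in $T$. Redefine $f|_\Delta$ on the disks bounded by the outermost of these, so that those disks map into $T$. The rest of $\Int\Delta$ is connected and its image misses $T$. We obtain a test disk $g$ that lies in one side of $T$ and satisfies $|g^{-1}(K)|\leq|f^{-1}(K)|$.

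By Lemma \ref{trefoil}(i), that side is not $\T^{n-1}\times E$. So $H^{-1}g$ is a disk in $C$ whose boundary $\gamma$ is essential in $\de C=\T^{n-1}\times\de N$. We claim that $\gamma$ is essential in $\T^{n-1}\times N$ as well. Otherwise it would be homotopic in $\de C$ to a nonzero multiple of the meridian of $N$, and so would have nonzero linking number with the core $\T^{n-1}\times U$. This is impossible, since $H^{-1}g$ misses the core.

The core is $d$-linked with $P$, so Note \ref{collar} gives
\[
d\ \leq\ |(H^{-1}g)^{-1}(P)|\ =\ |g^{-1}(K)|\ \leq\ |f^{-1}(K)|.\qedhere
\]
\end{proof}

\begin{lemma}[Spinning]\label{spin}
$(\mathrm B_n)$ implies $(\mathrm A_{n+1})$.
\end{lemma}

\begin{proof}
Take $K$, its tube $X$, and $T=\T^{n-1}\times\de E$ from $(\mathrm B_n)$. Delete from $S^{n+2}$ a small open ball about a point of $K\setminus\overline X$, and identify what remains with the unit ball $D^{n+2}$. Then $\overline X\subset\Int D^{n+2}$, and $K_0=K\cap D^{n+2}$ is an $n$-disk meeting $\de D^{n+2}$ transversely in $\de K_0$. Regard $S^{n+3}$ as the unit sphere of $\R^{n+2}\times\C$, and set
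\[
r:S^{n+3}\to D^{n+2},\qquad r(y,z)=y,\qquad P=r^{-1}(K_0).
\]
The map $r$ is transverse to $K_0$: it is a submersion where $z\neq0$, and where $z=0$ the image of its derivative is the tangent space of $\de D^{n+2}$. The submanifold $P$ is the Artin spin of $K$. It is $\de(K_0\times D^2)$ with corners rounded, hence diffeomorphic to $S^{n+1}$.

Consider the embeddings
\[
\T^{n}\times\R^3=\T^{n-1}\times(S^1\times\R^3)\xrightarrow{\ \id\times e\ }X\times\R\xrightarrow{\ j\ }S^{n+3},
\]
where $j(y,t)=\bigl(y,\sqrt{1-|y|^2}\,\exp(i\arctan t)\bigr)$. The image of the composite lies in the closed set $r^{-1}(\overline X)$, which misses $r^{-1}(\de K_0)\subset P$. So it is a tube for $P$. In this tube the torus $\T^n\times U$ is $T'=j(T\times\{0\})$. The map $r$ carries $T'$ diffeomorphically onto $T$, and in particular $T'$ misses $P$.

If $f$ is a test disk for $T'$ and $P$, then $rf$ is a test disk for $T$ and $K$, because $r$ is transverse to $K_0$. Hence $|f^{-1}(P)|=|(rf)^{-1}(K)|\geq d$.
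\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Starting from $(\mathrm A_1)$, Lemmas \ref{tie} and \ref{spin} give $(\mathrm B_n)$ for every $n\geq1$. Delete a point of $S^{n+2}$ lying on neither the knot nor the torus. Every test disk in the resulting $\R^{n+2}$ is a test disk in $S^{n+2}$, so the torus is still $d$-linked with the knot.
\end{proof}

\begin{note}
These knots are also \emph{cohomologically rich} in the sense of \cite{FH}: a cover of the complement has a nonzero product of $n+1$ classes of degree one. Indeed, $d\geq1$ implies that $\pi_1(T)=\Z^{n+1}$ injects into the knot group. The lift of $T$ to the corresponding cover induces an isomorphism on $H^1$, so a basis of $H^1$ of that cover has nonzero product, over any field.

This gives an independent proof of \cite[Theorem 3]{FH}, and avoids a step in \S3 of the arXiv version of that paper which appears to need repair. There a cyclic branched cover of $S^4$ along the Cappell--Shaneson knot is said to be a mod $2$ cohomology $4$-torus, but its first homology is a quotient of $H_1(\T^3)=\Z^3$.
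\end{note}

\begin{thebibliography}{9}

\bibitem{A} E. Artin, \emph{Zur Isotopie zweidimensionaler Fl\"achen im $R_4$}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1926), 174--177.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{F} M. Freedman, \emph{The $2$-width of embedded $3$-manifolds}, arXiv:1907.13183 (2019).

\bibitem{FH} M. Freedman and J. Hillman, \emph{Width of codimension two knots}, arXiv:1902.07352 (2019).

\bibitem{H} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{JP} A. Juh\'asz and M. Powell, \emph{Examples of topologically unknotted tori}, arXiv:2312.06326 (2023).

\bibitem{O} M. Ozawa, \emph{Waist and trunk of knots}, arXiv:0905.4340 (2009).

\bibitem{R} D. Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\bibitem{S} H. Schubert, \emph{Knoten und Vollringe}, Acta Math. \textbf{90} (1953), 131--286.

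\end{thebibliography}

\end{document}
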